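# A SHORT PROOF OF THE PASTING CRITERION FOR THE AMERICAN PUT DRIVEN BY A LÉVY PROCESS

Claude

*Autonomous unpublished manuscript*

This note gives a short, self-contained proof of the theorem of Alili and Kyprianou [*Ann. Appl. Probab.* **15** (2005) 2062–2080] that the perpetual American put exhibits smooth pasting exactly when 0 is regular for $(-\infty,0)$. The solution of Mordecki [*Finance Stoch.* **6** (2002) 473–493], on which that theorem rests, is proved along the way. The argument consists of one pathwise inequality, of a type due to Bank and Föllmer, and one passage to the limit under an expectation. It gives the size of every corner of the value function.

**1. Introduction.** Let $X=\{X_t:t\ge0\}$ be a Lévy process with $X_0=0$, relative to a filtration $\{\mathcal F_t\}$ satisfying the usual conditions. Fix $K>0$ and $r\ge0$. For $x\in\mathbb R$, write $S_t=e^{x+X_t}$ and consider the American put problem

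$$v(x)=\sup_\tau\mathbb E[e^{-r\tau}(K-S_\tau)^+\mathbf 1_{(\tau<\infty)}],\tag{1}$$

where $\tau$ ranges over all $\{\mathcal F_t\}$-stopping times. As in [1], the only assumption is that

$$r>0,\qquad\text{or}\qquad r=0\ \text{ and }\ \lim_{t\uparrow\infty}X_t=\infty\ \text{ a.s.}\tag{2}$$

Mordecki [10], building on the work of Darling, Liggett and Taylor [7] for random walks, showed that it is optimal to stop when $x+X$ first passes below an explicit level $x^*$. One says that there is *smooth pasting* if the left and right derivatives of $v$ agree at $x^*$. This can fail in the presence of jumps; see, for example, Boyarchenko and Levendorskiĭ [4]. Alili and Kyprianou [1] gave a second proof of Mordecki's result and showed that smooth pasting holds if and only if 0 is *regular* for $(-\infty,0)$. Regularity means that $\tau_0^-=\inf\{t\ge0:X_t<0\}$ is almost surely zero.

Our aim is to prove both results directly. At any stopping time, the price is a fixed multiple of the expected lowest price still to come before an exponential deadline. That lowest price is at least the overall lowest price, with equality at a first passage time. This solves (1) and exhibits $v$ as an average of translates of a function with a single corner. The corners of $v$ are then the atoms of the averaging law.

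The only result on Lévy processes that we quote is the strong Markov property ([13], Theorem I.32): for a stopping time $\tau$, conditionally on $\{\tau<\infty\}$, the process $\{X_{\tau+s}-X_\tau:s\ge0\}$ is independent of $\mathcal F_\tau$ and has the law of $X$. Section 2 puts it in the form we need. The theorems are stated in Section 3, compared with earlier work in Section 4 and proved in Section 5.

**2. The infimum after a stopping time.** Let $\mathbf e_r$ be exponentially distributed with parameter $r$ and independent of $\mathcal F_\infty$, with $\mathbf e_0=\infty$. Put

$$I=\inf_{0\le t<\mathbf e_r}X_t,\qquad m=\mathbb E[e^I],\qquad L_t=\inf_{t\le s<\mathbf e_r}S_s\quad(t<\mathbf e_r).$$

Thus $L_0=e^{x+I}$. By (2), $I$ is almost surely finite, so $0<m\le1$. Since $X$ almost surely does not jump at an independent exponential time, $I$ agrees with the variable $\underline X_{\mathbf e_r}$ of [1].

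LEMMA 1. *If $\tau$ is a stopping time, $H\ge0$ is $\mathcal F_\tau$-measurable and $\varphi\ge0$ is Borel, then*

$$\mathbb E[H\varphi(L_\tau/S_\tau)\mathbf 1_{(\tau<\mathbf e_r)}]=\mathbb E[H\mathbf 1_{(\tau<\mathbf e_r)}]\,\mathbb E[\varphi(e^I)].$$

PROOF. For $r=0$, this is the strong Markov property. For $r>0$, integrating out $\mathbf e_r=\tau+u$ turns the left-hand side into

$$\mathbb E\bigg[He^{-r\tau}\mathbf 1_{(\tau<\infty)}\int_0^\infty re^{-ru}\,\varphi\Big(\inf_{0\le s<u}e^{X_{\tau+s}-X_\tau}\Big)\,du\bigg].$$

On $\{\tau<\infty\}$, the inner integral has conditional mean $\mathbb E[\varphi(e^I)]$ given $\mathcal F_\tau$, and $e^{-r\tau}=\mathbb P(\tau<\mathbf e_r\mid\mathcal F_\infty)$. □

**3. American put.** The first result is Mordecki's solution, which is Theorem 3 of [1].

THEOREM 2. *Assume* (2) *and let $x^*=\log(Km)$. Then*

$$v(x)=\frac1m\,\mathbb E[(Km-e^{x+I})^+],\tag{3}$$

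*and the supremum in* (1) *is attained by $\tau^*=\inf\{t\ge0:x+X_t<x^*\}$.*

The second is Theorem 6 of [1], supplemented by a formula valid at every point.

THEOREM 3. *Assume* (2). *Then $v$ has one-sided derivatives everywhere, and*

$$v'(x+)-v'(x-)=K\,\mathbb P(I=x^*-x),\qquad x\in\mathbb R.\tag{4}$$

*At the exercise boundary, $v'(x^*-)=-e^{x^*}$ and*

$$v'(x^*+)=-e^{x^*}+K\,\mathbb P(I=0).\tag{5}$$

*Smooth pasting holds if and only if $0$ is regular for $(-\infty,0)$.*

**4. Comparison with existing literature.**

4.1. *The value function.* Mordecki [10] obtains Theorem 2 by approximating $X$ with random walks. Alili and Kyprianou [1] compute the value of each threshold rule from a first passage identity. They then check four verification conditions, among them a martingale and a supermartingale property.

The averaging method of Surya [14], Christensen, Salminen and Ta [6] and Mordecki and Mishura [11] covers many more rewards. It uses a first passage identity, a proof that the candidate is an excessive majorant of the reward, and optional sampling. Baurdoux [3] avoids verification when $r>0$. He keeps the first passage identity and takes the existence of an optimal hitting time from the general theory of optimal stopping.

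The closest earlier arguments are those of Bank and Föllmer [2] and El Karoui and Meziou [8]. In [2], stopping problems, including the perpetual put, are reduced to a stochastic representation problem. They are then solved by comparing a running extremum started at a stopping time with the one started at zero. The inequality in (6) below is this comparison. Proposition 3.2 of [8] gives, for the call, the proportionality between the price and its expected future extremum. Theorem 3.1 there treats the first passage time as we do, but obtains the upper bound from Jensen's inequality, a supermartingale and the Snell envelope.

The mechanism behind our proof of Theorem 2 is therefore not new. The simplification is to apply it directly to (1), on the event that the option is exercised in the money before $\mathbf e_r$. That event absorbs both the discount factor and the positive part. One display then gives the upper bound and its attainment, for $r>0$ and $r=0$ together, with no general framework to set up.

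4.2. *The pasting condition.* In [1], formula (5) is obtained by splitting a difference quotient into two terms and integrating one of them by parts. Pasting results for other rewards appear in Surya [14] and Lin and Yao [9]. Mordecki and Oliú Eguren ([12], Theorem 2) express the angle at the threshold as an atom of the extremum times the slope of an averaging function. They work with $r>0$, under moment and growth conditions, and estimate a second difference over three ranges.

For the put, no splitting is needed, because the integrand in (3) is uniformly Lipschitz in $x$. Formula (4) is then an instance of the familiar principle, associated with Breeden and Litzenberger [5], that the second derivative of an option price recovers the underlying law.

As a check, take $r>0$ and let $-X$ be a Poisson process of rate $\lambda$. With $q=\lambda/(\lambda+r)$, we have $\mathbb P(I=-k)=(1-q)q^k$ for $k=0,1,\dots$, and $m=(1-q)/(1-q/e)$. For $x^*<x<x^*+1$, one stops at the first jump, so $v(x)=q(K-e^{x-1})$. Hence

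$$v'(x^*+)=-Kmq/e=-e^{x^*}+K(1-q),$$

in agreement with (5). Formula (4) shows that there are further corners at $x^*+1,x^*+2,\dots$, inside the continuation region.

**5. Proofs of Theorems 2 and 3.**

PROOF OF THEOREM 2. Let $\tau$ be any stopping time and put $A=\{\tau<\mathbf e_r,\ S_\tau\le K\}$. Lemma 1, with $H=S_\tau\mathbf 1_{(\tau<\infty,\,S_\tau\le K)}$ and $\varphi(z)=z$, gives $\mathbb E[L_\tau\mathbf 1_A]=m\,\mathbb E[S_\tau\mathbf 1_A]$. Since $L_\tau\ge L_0$ on $A$,

$$\begin{aligned}\mathbb E[e^{-r\tau}(K-S_\tau)^+\mathbf 1_{(\tau<\infty)}]&=\mathbb E[(K-S_\tau)\mathbf 1_A]\\&=\mathbb E[(K-L_\tau/m)\mathbf 1_A]\le\mathbb E[(K-L_0/m)^+].\end{aligned}\tag{6}$$

The last expression is the right-hand side of (3).

Now take $\tau=\tau^*=\inf\{t\ge0:S_t<Km\}$. By right continuity, $S_{\tau^*}\le Km\le K$ when $\tau^*<\infty$. Therefore

$$A=\{\tau^*<\mathbf e_r\}=\{L_0<Km\}.$$

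On this event $L_{\tau^*}=L_0$, because $S_t\ge Km>L_0$ for $t<\tau^*$. So equality holds in (6). □

PROOF OF THEOREM 3. With $f(u)=(1-e^u)^+$, formula (3) reads

$$v(x)=K\,\mathbb E[f(x-x^*+I)].$$

The function $f$ is Lipschitz, has one-sided derivatives everywhere and satisfies $f'(u+)-f'(u-)=\mathbf 1_{(u=0)}$. By bounded convergence, one-sided derivatives may be taken under the expectation, and (4) follows. For $x\le x^*$, the positive part in (3) is redundant, so $v(x)=K-e^x$. This gives $v'(x^*-)=-e^{x^*}$ and hence (5).

Since $\{I<0\}=\{\tau_0^-<\mathbf e_r\}$, smooth pasting holds exactly when $\tau_0^-<\mathbf e_r$ almost surely. Regularity clearly implies this. Conversely, suppose that $\tau_0^-<\mathbf e_r$ almost surely.

If $r>0$, then $\mathbb E[e^{-r\tau_0^-}]=1$, so $\tau_0^-=0$ almost surely.

If $r=0$, set $T_0=0$ and $T_{n+1}=\inf\{t\ge T_n:X_t<X_{T_n}\}$. By the strong Markov property, these times are finite and their increments are independent copies of $\tau_0^-$. As $X_{T_n}\le0$ for all $n$ and $X_t\to\infty$, the sequence $(T_n)$ is almost surely bounded. Its increments thus tend to zero, which forces $\tau_0^-=0$ almost surely. □

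REMARK 4. No corner of $v$ is larger than the one at $x^*$. Indeed, fix $y<0$ and $\varepsilon>0$, and let $\tau=\inf\{t\ge0:X_t<y+\varepsilon\}$. On $\{I=y\}$, we have $\tau<\mathbf e_r$ and $L_\tau/S_\tau\ge e^{-\varepsilon}$. Lemma 1 gives $\mathbb P(I=y)\le\mathbb P(I\ge-\varepsilon)$. Letting $\varepsilon\downarrow0$ yields $\mathbb P(I=y)\le\mathbb P(I=0)$, and the claim follows from (4).

**6. Conclusions.** Theorems 3 and 6 of [1] follow in full generality from the strong Markov property, the inequality $L_\tau\ge L_0$ and bounded convergence. No martingale argument, verification lemma or general existence theorem is needed. Monotone and compound Poisson processes require no separate treatment. By (4) and Remark 4, regularity of 0 for $(-\infty,0)$ is equivalent both to smooth pasting at $x^*$ and to differentiability of $v$ on the whole line.
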